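# Intersection of conjugate point stabilisers in finite quasiprimitive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostopoulou-Merkouri and Burness (2024) conjectured a positive answer to the following question, which extends Pyber's base size conjecture.

*Let $m(G)$ be the least index of a core-free maximal subgroup of a finite group $G$. Is there an absolute constant $c$ such that any $c\log|G|/\log m(G)$ core-free maximal subgroups have conjugates with trivial intersection?*

We prove their conjecture in a stronger form. If $G$ acts faithfully and quasiprimitively on each of $\Omega_1,\dots,\Omega_m$, and $|\Omega_1\times\dots\times\Omega_m|\ge|G|^c$, then $G$ has a regular orbit on this product. In particular, Pyber's bound holds for all quasiprimitive groups, and so for every nontrivial transitive action of a simple group.

## 1. Introduction

### 1.1. Statement of the problem

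All groups in this paper are finite. Given subgroups $H_1,\dots,H_m$ of a group $G$, when can we conjugate them so that their intersection is trivial?

**Definition 1.1.** Let $X\le G$. The tuple $(H_1,\dots,H_m)$ is **$X$-regular** if $H_1^{x_1}\cap\dots\cap H_m^{x_m}=1$ for some $x_j\in X$. It is **regular** if it is $G$-regular.

A tuple is regular exactly when $G$ has a regular orbit on the product of the coset spaces. Hence every regular tuple satisfies
$$\prod_j|G:H_j|\ge|G|. \tag{1.1}$$

If $G$ is a transitive permutation group of degree $n$ with point stabiliser $H$, then its **base size** $b(G)$ is the least length of a regular tuple $(H,\dots,H)$. Pyber [22] conjectured that $b(G)\le c\log|G|/\log n$ for primitive $G$, so that (1.1) is essentially the only obstruction.

Let $R_{\max}(G)$ be the least $m$ such that every $m$-tuple of core-free maximal subgroups is regular, and let $m(G)$ be the least index of such a subgroup. Anagnostopoulou-Merkouri and Burness proposed the following extension.

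**Conjecture 1.2** ([2, Conjecture 1(i)]). *There is an absolute constant $c$ such that $R_{\max}(G)\le c\log|G|/\log m(G)$ whenever $G$ has a core-free maximal subgroup.*

We work with a larger class of subgroups. A permutation group is **quasiprimitive** if all its nontrivial normal subgroups are transitive. We call $H<G$ **admissible** if $G$ acts faithfully and quasiprimitively on the cosets of $H$. Core-free maximal subgroups are admissible, and so are all proper subgroups of a simple group.

### 1.2. Review of existing literature

**Primitive groups.** Following work of many authors, Burness and Seress [7] completed the non-affine case of Pyber's conjecture, and Duyan, Halasi and Maróti [9] finished the proof. Halasi, Liebeck and Maróti [11] obtained $b(G)\le2\log|G|/\log n+24$. These results concern a single conjugacy class of maximal subgroups.

**Non-conjugate subgroups.** Conjecture 1.2 is proved in [2] for almost simple groups with alternating or sporadic socle. Anagnostopoulou-Merkouri [1] treats tuples of non-standard maximal subgroups of almost simple groups, and Burness and Wang [8] treat tuples of irreducible subgroups of classical groups.

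**Non-maximal subgroups.** Passing to a maximal overgroup can reduce the index drastically, so the results on primitive groups do not give Pyber's bound for other stabilisers. Baykalov [5] overcomes this obstacle for solvable subgroups of almost simple linear, unitary and symplectic groups, where five conjugates suffice. Fawcett [10] determines the base size of quasiprimitive groups of twisted wreath type up to an additive constant. For a general quasiprimitive group of large degree $n$ not containing $\mathrm{Alt}(n)$, Praeger and Shalev [21] prove $b(G)\le4\sqrt n\log n$; see also [20].

### 1.3. Main results

**Main Theorem.** *There is an absolute constant $c$ with the following property. If $H_1,\dots,H_m$ are admissible subgroups of $G$ and*
$$\prod_{j=1}^m|G:H_j|\ge|G|^c,$$
*then $(H_1,\dots,H_m)$ is regular.*

By (1.1), this is best possible apart from the value of $c$, which we do not compute.

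**Corollary 1.3.** *Conjecture 1.2 is true.*

**Corollary 1.4.** *There is an absolute constant $c$ such that $b(G)\le c\log|G|/\log n$ for every quasiprimitive group $G$ of degree $n>1$.*

Both corollaries are immediate, since rounding up at most doubles a number that is at least $1$. One cannot replace "admissible" by "core-free". Indeed, the subgroup $\mathrm{Alt}(n-1)\times1$ of $G=\mathrm{Alt}(n)\times\mathrm{Alt}(n)$ has index greater than $|G|^{1/2}$, but the base size is $n-2$.

Let $T$ be a non-abelian simple group. The **weight** of $R\le\mathrm{Aut}(T)$ is
$$w(R)=\frac{\log|T:R\cap T|}{\log|T|}\in[0,1].$$
The proof is divided into three theorems, the first of which is the basis for the second.

**Theorem A.** *There is an absolute constant $c_1$ such that every tuple of subgroups of $\mathrm{Aut}(T)$ of total weight at least $c_1$ is $T$-regular.*

**Theorem B.** *The Main Theorem holds if $G$ has a non-abelian minimal normal subgroup.*

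**Theorem C.** *The Main Theorem holds if $G$ has an abelian minimal normal subgroup.*

*Proof of Main Theorem.* Since $G\ne1$, Theorem B or Theorem C applies. ∎

### 1.4. Summary of contents

Section 2 contains preliminary results. We prove Theorem A in Section 3, and Theorems B and C in Section 4.

Our strategy resembles that of [5]. There, the subgroup is not replaced by a maximal overgroup. Its irreducible constituents are treated separately, largely by the probabilistic method of Liebeck and Shalev [16]. The resulting conjugating elements are assembled along an invariant flag, an opposite flag reduces the intersection to diagonal shape, and a further conjugate removes what is left.

We likewise spend the subgroups in batches, each of which forces a simpler shape on the intersection. Our flag is a chain of partial products of the simple factors of the socle. Since the subgroups need not be conjugate, two new difficulties arise. First, one flag must suit all of them, and we find it using the theorem of Marcus, Spielman and Srivastava [19]. Second, they need not preserve a common product structure, so the colouring arguments of [7, 9] do not apply directly. We encode a colouring one orbit at a time.

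## 2. Definitions and preliminaries

### 2.1. Notation and basic definitions

Groups act on the right, logarithms are natural, and $[k]=\{1,\dots,k\}$. All implied constants are absolute. Random elements are chosen uniformly and independently.

Throughout, $T$ is a non-abelian simple group and $\Lambda=\mathrm{Aut}(T)$. We use the classification of finite simple groups. In particular, $T$ is $2$-generated, so $|\Lambda|\le|T|^2$; the group $\Lambda/T$ is solvable; and every element of $T$ is a commutator [15].

We write $\ell(X)$ for the sum of $\log|S|$ over the non-abelian composition factors $S$ of $X$, counted with multiplicity.

A family of numbers in $[0,1]$ with sum at least $b(c+1)$ contains $b$ disjoint subfamilies, each with sum at least $c$. We call these **batches**.

### 2.2. Quoted results

**Theorem 2.1.**

1. [9, Theorems 1.1 and 1.2] *A primitive group $G$ of degree $n$ has $b(G)=O(\log|G|/\log n)$. If $P\le\mathrm{Sym}(k)$ is transitive, then some colouring of $[k]$ with at most $48|P|^{1/k}$ colours has trivial stabiliser in $P$.*
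2. [4] *A group with a solvable subgroup of index $n$ has a solvable normal subgroup of index $n^{O(1)}$. Hence there is an absolute $\delta>0$ such that $w(R)\ge\delta$ for all solvable $R\le\Lambda$.*
3. [17, Theorem 1.1] *There is an absolute $c\ge1$ such that, if $\mathcal C\subseteq T$ is a normal subset with $|\mathcal C|>1$, then $\mathcal C^l=T$ for all $l\ge c\log|T|/\log|\mathcal C|$.*
4. [14, Theorem A] *There is an absolute $\gamma\in(0,1]$ such that $|\chi(x)|\le\chi(1)^{1-\gamma\log|x^T|/\log|T|}$ for all $T$ of Lie type, $x\in T$ and $\chi\in\mathrm{Irr}(T)$.*
5. [18, Theorem 1.1] *If $|T|$ is large, then $\sum_{\chi\in\mathrm{Irr}(T)}\chi(1)^{-2}\le2$.*
6. [13] *If $x\in\mathrm{Sym}(n)$ has no fixed points, then $|\chi(x)|\le\chi(1)^{1/2+o(1)}$ as $n\to\infty$, uniformly in $x$ and in $\chi\in\mathrm{Irr}(\mathrm{Sym}(n))$.*
7. [21, Theorem 4.2] *A quasiprimitive group of degree $n$ not containing $\mathrm{Alt}(n)$ has order less than $4^n$.*
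8. [19, Theorem 1.4] *Let $v_1,\dots,v_k$ be independent, finitely supported random vectors in $\mathbb C^d$ with $\sum\mathbb E\,v_iv_i^*=I$ and $\mathbb E\|v_i\|^2\le\eta$. With positive probability, $\|\sum v_iv_i^*\|\le(1+\sqrt\eta)^2$.*

We keep $\delta$ and $\gamma$ fixed.

### 2.3. Miscellaneous results

A **length** on a group $X$ is a function $\theta:X\to[0,\infty)$ such that
$$\theta(1)=0,\qquad\theta(x^{-1})=\theta(x^y)=\theta(x),\qquad\theta(xy)\le\theta(x)+\theta(y).$$
Note that $\theta([y,x])\le2\theta(x)$.

**Lemma 2.2.** *There is an absolute integer $c_0$ with the following property. Let $\theta$ be a length on $X$, and let $S\le X$ be a non-abelian simple group with an element of length at least $1/2$. Then the elements of $N_X(S)$ of length at most $\tau$ induce at most $|S|^{c_0\tau}$ automorphisms of $S$.*

*Proof.* Let $\mathcal C=\{y\in S\mid\theta(y)\le2\tau\}$. If $|\mathcal C|>1$, then Theorem 2.1(3) gives $S=\mathcal C^l$ with $l\le2c\log|S|/\log|\mathcal C|$, and necessarily $2\tau l\ge1/2$. So $|\mathcal C|\le|S|^{8c\tau}$ in every case.

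Write $S=\langle g,h\rangle$. If $x\in N_X(S)$ has length at most $\tau$, then its action on $S$ is determined by $[g,x],[h,x]\in\mathcal C$. Take $c_0\ge16c$. ∎

**Corollary 2.3.** *If $m_0=c_0+2$, then $\sum_{1\ne y\in\Lambda}|y^T|^{-m_0}<1$.*

*Proof.* The function $\theta(y)=\log|y^T|/\log|T|$ is a length on $\Lambda$. If $T=\langle g,h\rangle$, then $C_T(g)\cap C_T(h)=1$, so $\theta(g)+\theta(h)\ge1$. By Lemma 2.2, at most $d^{c_0}$ elements $y$ have $|y^T|=d$. The sum is therefore at most $\sum_{d\ge2}d^{-2}<1$. ∎

The groups in the next lemma also occur in [9, §2], where their distinguishing numbers are bounded.

**Lemma 2.4.** *Let $X\le\mathrm{Sym}(n)$ have a transitive normal subgroup $Y\ne\mathrm{Alt}(n)$ which is a direct product of isomorphic simple groups. Then at most $e^{O(s)}$ elements of $X$ move exactly $s$ points.*

*Proof.* If $Y$ is abelian, then $X$ is an affine group. So $|X|\le n^{1+\log_2n}$ and every non-identity element moves at least $n/2$ points, which suffices.

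Let $Y=S_1\times\dots\times S_u$ be non-abelian. Its centraliser is semiregular. We first bound $|X|$. Let $Y_0=S_1\cdots S_h$ be a minimal transitive subproduct. The product of the other factors centralises $Y_0$, so it has order at most $n$.

If $h=1$, then $|Y_0|<4^n$ by Theorem 2.1(7). Suppose $h\ge2$, and let $d\ge5$ be the least index of a proper subgroup of $S_1$. By minimality, each $S_v$ with $v\le h$ acts nontrivially on the set of orbits of $S_1\cdots S_{v-1}$. Its orbits on this set have a common length, which is at least $d$. Hence $n\ge d^h$ and $|Y_0|\le d^{dh}\le e^n$.

Thus $|Y|\le n4^n$ and $u=O(\log n)$. So $|X|\le n|Y|^2u!=e^{O(n)}$, which settles the case $s\ge n/8$.

Let $s<n/8$, and let $\theta(x)$ be the proportion of points moved by $x$. All orbits of $S_v$ have size at least $5$, so $S_v$ has an element of length at least $1/2$ by the orbit-counting lemma. If $S_v^x\ne S_v$, then $[[g,x],g']=[g^{-1},g']$ for all $g,g'\in S_v$. Every element of $S_v$ then has length at most $4\theta(x)$, so $\theta(x)\ge1/8$.

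Therefore the elements moving $s$ points normalise every $S_v$. By Lemma 2.2, they induce at most $|Y|^{c_0s/n}=e^{O(s)}$ automorphisms of $Y$. If two of them induce the same automorphism, then their quotient centralises $Y$ and fixes a point, so they are equal. ∎

**Lemma 2.5.** *If $R\le\Lambda$, then $w(R)\ge\delta-\ell(R)/\log|T|$.*

*Proof.* We recall the standard proof that every group $X$ has a solvable subgroup of order at least $|X|e^{-\ell(X)}$, the product of the orders of its abelian composition factors. Let $M$ be a minimal normal subgroup. If $M$ is abelian, apply induction to $X/M$. Otherwise apply induction to the normaliser of a nontrivial Sylow subgroup of $M$. This is a proper subgroup, and it maps onto $X/M$ by the Frattini argument.

Now take $X=R\cap T$ and use Theorem 2.1(2). ∎

The final lemma adapts the direct sum construction used for paving in [19].

**Lemma 2.6.** *For every $\varepsilon>0$ there is an integer $r$ with the following property. Let $W_1,\dots,W_r$ be symmetric $k\times k$ matrices with non-negative entries, zero diagonal and row sums at most $1$. Then $[k]$ is a disjoint union of possibly empty sets $A_1,\dots,A_r$, each with a linear order, such that*
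$$\sum_{i'\in A_s,\ i'>i}W_s(i,i')\le\varepsilon\qquad\text{for all }s\text{ and all }i\in A_s.$$

*Proof.* Choose $r\ge2$ with $(1+\sqrt{2/r})^2\le1+\varepsilon$. Since $\|W_s\|\le1$, the matrix $I+W_s$ is the Gram matrix of unit vectors $u_{1,s},\dots,u_{k,s}\in\mathbb C^k$. For $A\subseteq[k]$, the norm of $\sum_{i\in A}u_{i,s}u_{i,s}^*$ equals that of the principal submatrix of $I+W_s$ on $A$.

Choose $s(i)\in[r]$ at random for each $i$. Let $v_i\in(\mathbb C^k)^r$ have component $\sqrt{r/2}\,u_{i,s(i)}$ in position $s(i)$ and zero elsewhere. Then $\|v_i\|^2=r/2$ and $\sum\mathbb E\,v_iv_i^*\le I$. Adjoin constant vectors of norm at most $1$ to obtain equality, and apply Theorem 2.1(8).

For some outcome, with $A_s=\{i\mid s(i)=s\}$, the principal submatrix of each $I+W_s$ on $A_s$ has norm at most
$$(2/r)\bigl(1+\sqrt{r/2}\bigr)^2\le1+\varepsilon.$$
Evaluating on indicator vectors, we see that every non-empty $U\subseteq A_s$ contains an $i$ with $\sum_{i'\in U}W_s(i,i')\le\varepsilon$. Order $A_s$ by repeatedly removing such an element. ∎

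## 3. Intersection of conjugate subgroups in almost simple groups

### 3.1. Groups of Lie type

**Proposition 3.1.** *If $T$ is a sufficiently large group of Lie type, then every tuple of subgroups of $T$ of total weight at least $16m_0/\gamma$ is regular.*

*Proof.* Let $R<T$ have index $n$ and permutation character $\sum m_\chi\chi$, so $m_\chi\le\chi(1)$ and $\sum m_\chi\chi(1)=n$. Let $1\ne x\in T$, and put
$$\alpha=\gamma\log|x^T|/\log|T|,\qquad z=n^{-\alpha/16}=|x^T|^{-\gamma w(R)/16}.$$

We count the fixed points of $x$ on the cosets of $R$. By Theorem 2.1(5), characters of degree at most $n^{1/8}$ contribute at most $2n^{1/2}$. By Theorem 2.1(4), the others contribute at most $n^{1-\alpha/8}$. Since $z\ge n^{-1/16}$, the fixed point ratio is at most
$$2n^{-1/2}+z^2\le z\,(2n^{-7/16}+z).$$

Let $T$ have rank $l$ over $\mathbb F_q$, and let $d$ be the least index of a proper subgroup. Then $\log|T|=O(l^2\log q)$, while $l\log q=O(\log d)$ by [12]. As $n\ge d$ and $|x^T|\ge d$, the number $\alpha\log n$ is bounded below by a positive constant. So $z$ is bounded away from $1$, and the fixed point ratio is at most $z$ when $|T|$ is large.

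Consequently, $x$ lies in random conjugates of all the given subgroups with probability at most $|x^T|^{-m_0}$. The result follows from Corollary 2.3. ∎

### 3.2. Alternating groups

For a partition $\Pi$ of $[n]$, let $\Pi(p)$ be the part containing $p$, and put
$$E(\Pi)=\sum_{p\in[n]}\log\frac n{|\Pi(p)|}\le n\log n.$$

**Lemma 3.2.** *Let $n\ge5$. If $\sum_jE(\Pi_j)\ge34n\log n$, then there are $g_j\in\mathrm{Alt}(n)$ such that the common refinement of the $\Pi_j^{g_j}$ consists of singletons.*

*Proof.* Every partition is preserved by a transposition, so it suffices to find $g_j\in\mathrm{Sym}(n)$. Form two batches, each with sum at least $16n\log n$.

Consider one batch, choose the $g_j$ at random, and fix a point $p$. The variables $\xi_j=\log(n/|\Pi_j^{g_j}(p)|)$ are independent and lie in $[0,\log n]$. Their sum has mean $\mu\ge16\log n$ and variance at most $\mu\log n$. By Chebyshev's inequality, $\sum\xi_j\ge8\log n$ with probability at least $3/4$.

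Given such values of the $\xi_j$, any other point lies in all the parts $\Pi_j^{g_j}(p)$ with probability at most $\prod e^{-\xi_j}\le n^{-8}$. So $\{p\}$ is a part of the common refinement with probability at least $1/2$. Hence some choice yields at least $n/2$ singletons.

Do the same for the second batch, and translate it by one permutation so that the two sets of singletons cover $[n]$. ∎

**Proposition 3.3.** *There is an absolute constant $c$ such that, for large $n$, every tuple of subgroups of $T=\mathrm{Alt}(n)$ of total weight at least $c$ is regular.*

*Proof.* We proceed in three steps. Each of the last two uses boundedly many intersections produced by the previous step from disjoint batches.

**Step 1.** *Subgroups of total weight at least $136$ have conjugates whose intersection contains no $3$-cycle.*

The $3$-cycles in $R\le T$ generate $\prod_{\Delta\in\Pi}\mathrm{Alt}(\Delta)$, where $\Pi$ is the partition into connected components of the hypergraph of their supports. If $t$ parts are not singletons, then
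$$|T:R|\le2^{t-1}\frac{n!}{\prod_{\Delta\in\Pi}|\Delta|!}\le e^{2E(\Pi)}.$$
Here the multinomial coefficient is at most $\prod(n/|\Delta|)^{|\Delta|}=e^{E(\Pi)}$, and $2^{t-1}\le e^{E(\Pi)}$ because at most one part has size greater than $n/2$.

Thus $E(\Pi)\ge\frac14w(R)\,n\log n$ for large $n$. The claim follows from Lemma 3.2.

**Step 2.** *Any $25$ subgroups without $3$-cycles have conjugates whose intersection has more than $n/50$ orbits.*

Let $R\le T$ contain no $3$-cycle. Bochert's argument [6] shows that a smallest base $B\subseteq[n]$ for $R$ has size at most $n/2$. Indeed, otherwise $[n]\setminus B$ is not a base, so some $1\ne g\in R$ is supported in $B$. Take $p$ moved by $g$, and $1\ne h\in R$ fixing $B\setminus\{p\}$ pointwise. The supports of $g$ and $h$ meet exactly in $p$, so $[g,h]$ is a $3$-cycle.

Therefore $M=|\mathrm{Sym}(n):R|\ge\lceil n/2\rceil!\ge n^{2n/5}$.

Let $x\in T$ have $f\le n/50$ fixed points. By the branching rule, the restriction of $\chi\in\mathrm{Irr}(\mathrm{Sym}(n))$ to $\mathrm{Sym}(n-f)$ has at most $n^f$ constituents, counted with multiplicity. Theorem 2.1(6) gives $|\chi(x)|\le n^f\chi(1)^{3/5}$ for large $n$.

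The multiplicity $m_\chi$ of $\chi$ in the permutation character on the cosets of $R$ satisfies $m_\chi\le\chi(1)$ and $m_\chi\chi(1)\le M$. Hence $m_\chi\chi(1)^{3/5}\le M^{4/5}$. There are at most $2^n$ irreducible characters, so $x$ lies in a random $T$-conjugate of $R$ with probability at most
$$2\cdot2^nn^fM^{-1/5}\le2^{n+1}n^{-3n/50}\le n^{-n/25}.$$

Since $|T|<n^n$, some conjugates of the $25$ subgroups have no such $x$ in common. The orbit-counting lemma proves the claim.

**Step 3.** *Any $6800$ subgroups with more than $n/50$ orbits each form a regular tuple.*

Such a subgroup has at least $n/100$ orbits of size at most $100$. Its orbit partition therefore satisfies
$$E(\Pi)\ge\frac n{100}\log\frac n{100}\ge\frac{n\log n}{200}.$$
Apply Lemma 3.2 to the orbit partitions. ∎

### 3.3. Proof of Theorem A

If $|T|$ is bounded, then any $\lceil\log_2|T|\rceil$ proper subgroups of $T$ form a regular tuple, since no nontrivial subgroup lies in every conjugate of a proper subgroup. Together with Propositions 3.1 and 3.3, this proves the theorem for subgroups of $T$.

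For subgroups of $\Lambda$, apply this case to $m_0+1$ batches. We obtain intersections of conjugates $K_0,\dots,K_{m_0}$ with $K_b\cap T=1$. Each $K_b$ meets every coset of $T$ at most once. So $1\ne y\in K_0$ lies in a random $T$-conjugate of $K_b$ with probability at most $|y^T|^{-1}$. By Corollary 2.3, $(K_0,\dots,K_{m_0})$ is $T$-regular. ∎

## 4. The general case

### 4.1. Groups with non-abelian socle

Let $N=T^k$ and $\Gamma=\mathrm{Aut}(N)=\Lambda\wr\mathrm{Sym}(k)$. For $U\subseteq[k]$, let $\Lambda^U$ and $T^U$ be the corresponding subproducts of $\Lambda^k$ and $N$, and let $\pi_U:\Lambda^k\to\Lambda^U$ be the projection. For $U=\{i\}$ we write $\Lambda_i$, $T_i$ and $\pi_i$.

#### 4.1.1. Subgroups of the base group

**Proposition 4.1.** *There is an absolute integer $c_2$ with the following property. If $D_1,\dots,D_{c_2}\le\Lambda^k$ and $D_j\cap\Lambda_i=1$ for all $i$ and $j$, then $(D_1,\dots,D_{c_2})$ is $N$-regular.*

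*Proof.* Take $r$ from Lemma 2.6 with $\varepsilon=\delta/2$, and take an integer $b$ with $b\delta/2\ge m_0(c_1+1)$. Put $c_2=rb$, and split $[c_2]$ into sets $J_1,\dots,J_r$ of size $b$. In Step 1 we choose a flag, and in Step 2 we choose the conjugating elements along it.

**Step 1.** Fix $D=D_j$ and a chief series of $D$. A normal subgroup $M$ **covers** a factor $F=X/Y$ of this series if $(M\cap X)Y=X$. Then $\ell(M)$ is the sum of $\log|F|$ over the non-abelian factors covered by $M$. If two normal subgroups cover a non-abelian $F$, then so does their commutator, and hence so does their intersection.

For non-abelian $F$, let $I(F)$ be the set of $i$ such that $D\cap\ker\pi_i$ does not cover $F$. Then $D\cap\Lambda^U$ covers $F$ if and only if $I(F)\subseteq U$. Our hypothesis therefore gives $|I(F)|\ge2$. Moreover,
$$\ell\bigl(\pi_i(D\cap\Lambda^U)\bigr)=\sum_{F:\ i\in I(F)\subseteq U}\log|F|. \tag{4.1}$$

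Define a symmetric matrix $M_j$ with zero diagonal by
$$M_j(i,i')=\frac1{\log|T|}\sum_{F:\ i,i'\in I(F)}\frac{\log|F|}{|I(F)|-1}\qquad(i\ne i').$$
Its $i$-th row sum is $\ell(\pi_i(D))/\log|T|\le1$. By (4.1) and Lemma 2.5,
$$w\bigl(\pi_i(D_j\cap\Lambda^U)\bigr)\ge\delta-\sum_{i'\in U}M_j(i,i').$$

Apply Lemma 2.6 to the matrices $W_s=\frac1b\sum_{j\in J_s}M_j$. Relabel the coordinates so that the ordered sets $A_1,\dots,A_r$ are consecutive intervals. For $i\in A_s$ and $j\in J_s$, put
$$R_{j,i}=\pi_i\bigl(D_j\cap\Lambda^{\{i'\in A_s\,\mid\,i'\ge i\}}\bigr).$$
Then
$$\sum_{j\in J_s}w(R_{j,i})\ge b\delta/2\ge m_0(c_1+1). \tag{4.2}$$

**Step 2.** We use the sets $J_s$ in turn. Let $B=A_1\cup\dots\cup A_{s-1}$ and $A=A_s$. Suppose that $J_1,\dots,J_{s-1}$ have produced an intersection of conjugates $D_0$ with $D_0\cap\Lambda^B=1$. For $s=1$, take $D_0=\Lambda^k$.

Put $E_j=D_j\cap\Lambda^{B\cup A}$. It suffices to find $t_j\in T^A$ with $D_0\cap\bigcap_{j\in J_s}E_j^{t_j}=1$. We choose the coordinates $t_{j,i}$ for increasing $i$, maintaining the following condition.

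> $(*_i)$ No element $1\ne x\in D_0\cap\Lambda^{[i]}$ lies in $\pi_{[i]}(E_j^{t_j})$ for all $j\in J_s$.

This depends only on the first $i$ coordinates of the $t_j$. It holds for $i=|B|$, and for $i=|B\cup A|$ it is the required conclusion.

Let $i\in A$ and assume $(*_{i-1})$. Provisionally set all $t_{j,i}=1$, and consider the group
$$Q=\{x\in D_0\cap\Lambda^{[i]}\mid\pi_{[i-1]}(x)\in\pi_{[i-1]}(E_j^{t_j})\text{ for all }j\in J_s\}.$$
By $(*_{i-1})$, the map $x\mapsto x_i$ embeds $Q$ in $\Lambda$. For $x\in Q$, the set
$$Z_j(x)=\{y\in\Lambda\mid(x_1,\dots,x_{i-1},y)\in\pi_{[i]}(E_j^{t_j})\}$$
is a coset of $R_{j,i}$. To obtain $(*_i)$, we must choose the $t_{j,i}$ so that no $1\ne x\in Q$ satisfies $x_i\in Z_j(x)^{t_{j,i}}$ for all $j$.

By (4.2) and Theorem A, there are $m_0$ disjoint batches in $J_s$ and elements $u_j\in T$ such that the groups $R_{j,i}^{u_j}$ in each batch intersect trivially. The cosets $Z_j(x)^{u_j}$ in one batch then have at most one common element.

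Choose a random $v\in T$ for each batch, and put $t_{j,i}=u_jv$ for the indices $j$ in that batch. A given $1\ne x\in Q$ violates $(*_i)$ with probability at most $|x_i^T|^{-m_0}$. Since the $x_i$ are distinct and nontrivial, Corollary 2.3 provides a suitable choice. ∎

For $H\le\Gamma$, define $w(H)=\min_iw(H\cap\Lambda_i)$.

**Corollary 4.2.** *Let $c_3=c_2(c_1+1)$. If $H_j\le\Gamma$ and $\sum_jw(H_j)\ge c_3$, then $\Lambda^k\cap\bigcap_jH_j^{t_j}=1$ for some $t_j\in N$.*

*Proof.* Form $c_2$ batches of weight at least $c_1$. Applying Theorem A in every coordinate, we obtain from each batch an intersection of conjugates that meets every $\Lambda_i$ trivially. Intersect these groups with $\Lambda^k$ and apply Proposition 4.1. ∎

#### 4.1.2. Subgroups meeting the base group trivially

**Proposition 4.3.** *There is an absolute constant $c_4$ with the following property. Let $K_0,\dots,K_m\le\Gamma$ meet $\Lambda^k$ trivially, and let $a\ge|\Lambda|$ be an integer. Suppose that some colouring $\kappa_0:[k]\to[a]$ has trivial stabiliser in $K_0$. If $m\ge c_4\log a/\log|T|$, then $(K_0,\dots,K_m)$ is $N$-regular.*

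*Proof.* Let $K=\bigcap_jK_jN/N$. For $x\in K$, let $\lambda_j(x)$ be the unique element of $K_j$ in the coset $x$. The $\lambda_j$ are homomorphisms. Write
$$\lambda_j(x)=(\alpha_{j,1},\dots,\alpha_{j,k})\sigma.$$
Neither $\sigma\in\mathrm{Sym}(k)$ nor the coset $\alpha_{j,i}T$ depends on $j$. So $K$ acts faithfully on $[k]$, and it acts on $[k]\times T^m$ by
$$\bigl(i,(f_j)_{j=1}^m\bigr)x=\bigl(i\sigma,(\alpha_{j,i}^{-1}f_j\alpha_{0,i})_{j=1}^m\bigr). \tag{4.3}$$

A **section** over $U\subseteq[k]$ is the graph of a function $U\to T^m$. We also regard it as a tuple $(t_1,\dots,t_m)$ with $t_j\in T^U$. On sections over $[k]$, the action is $t_j\mapsto\lambda_j(x)^{-1}t_j\lambda_0(x)$. Thus $\lambda_0$ maps the stabiliser of such a section onto $K_0\cap\bigcap_{j\ge1}K_j^{t_j}$. We must find a section over $[k]$ with trivial stabiliser.

**Step 1.** Let $L\le K$, let $Y$ be a minimal normal subgroup of $L$, and let $\Delta$ be a $Y$-orbit of size $n\ge2$, with setwise stabiliser $L_\Delta$. We assign to each colouring $\kappa:\Delta\to[a]$ a section $s(\kappa)$ over $\Delta$ so that
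$$s(\kappa)x=s(\kappa')\ \Longrightarrow\ \kappa x=\kappa'\qquad(x\in L_\Delta). \tag{4.4}$$

If $Y$ is abelian, put $Y_1=Y$. Otherwise let $Y_1$ be the product of the simple factors of $Y$ that act nontrivially on $\Delta$. In both cases $Y_1\trianglelefteq L_\Delta$ is transitive on $\Delta$. The kernel of this action is abelian in the first case and trivial in the second.

**Case 1.** *Either $n\le3a$, or $Y_1$ does not induce $\mathrm{Alt}(\Delta)$.*

Let $L_j$ and $\widehat Y_j$ be the images of $\lambda_j(L_\Delta)$ and $\lambda_j(Y_1)$ in $\Lambda\wr\mathrm{Sym}(\Delta)$. The group $B_j=\widehat Y_j\cap\Lambda^\Delta$ is abelian.

Suppose that $z\in L_j\cap\Lambda^\Delta$ has a trivial coordinate $z_{i_0}$. Given $i\in\Delta$, choose $y\in\widehat Y_j$ taking $i_0$ to $i$. Then $[z,y]\in B_j$ has $i$-th coordinate $z_i^{-1}$. So $z_i$ lies in the abelian group $\pi_i(B_j)$ for every $i$. By Theorem 2.1(2),
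$$w(L_j)\ge\delta\qquad\text{and}\qquad|T^\Delta:L_j\cap T^\Delta|\ge|T|^{\delta(n-1)}\ge|T|^{\delta n/2}. \tag{4.5}$$

Let $X$ be the group induced by $L_\Delta$ on $\Delta$. For some absolute $c$, at most $a^{cd}$ elements of $X$ move exactly $d$ points. This follows from Lemma 2.4, or from the trivial bound $n^d$ when $n\le3a$.

Choose $l=O(\log a/\log|T|)$ with $|T|^{l/2}\ge2a^c$. Apply Corollary 4.2 on $\Delta$ to $l+1$ consecutive batches of $\lceil c_3/\delta\rceil$ groups $L_j$. We obtain intersections of conjugates $M_0,\dots,M_l$, each of which embeds in $X$.

If $x\in M_0$ moves $d$ points, then it has at most $n-d/2$ cycles on $\Delta$. An element of $C_{T^\Delta}(x)$ is determined by one coordinate in each cycle, so $x$ has at least $|T|^{d/2}$ conjugates under $T^\Delta$. Each $M_b$ contains at most one of them. Hence random $T^\Delta$-conjugates of $M_1,\dots,M_l$ share a non-identity element with $M_0$ with probability at most
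$$\sum_{d\ge2}a^{cd}|T|^{-ld/2}\le\tfrac12.$$
After conjugating the whole intersection, we obtain $m_1=O(\log a/\log|T|)$ and $t_1,\dots,t_{m_1}\in T^\Delta$ with
$$L_0\cap L_1^{t_1}\cap\dots\cap L_{m_1}^{t_{m_1}}=1.$$

Consider the sections over $\Delta$ which begin with $t_1,\dots,t_{m_1}$. If $x\in L_\Delta$ maps one of them to another, then its image in $L_0$ is trivial. So $x$ fixes $\Delta$ pointwise, and it multiplies each remaining component $t_j$ on the left by an element of $L_j\cap T^\Delta$.

By (4.5), these sections represent at least $|T|^{\delta n(m-m_1)/2}$ orbits of $L_\Delta$. This number is at least $a^n$ if $c_4$ is large. Choosing the $s(\kappa)$ among them in distinct orbits gives (4.4).

**Case 2.** *We have $n>3a$, and $Y_1$ induces $\mathrm{Alt}(\Delta)$.*

Here $Y_1\cong\mathrm{Alt}(n)$. The stabiliser in $Y_1$ of $i\in\Delta$ is simple and has order greater than $|\Lambda|$. The homomorphisms $x\mapsto\alpha_{j,i}$ are therefore trivial on it, so it fixes $\{i\}\times T^m$ pointwise.

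Let $\Phi$ be the set of $Y_1$-orbits on $\Delta\times T^m$. Each meets every set $\{i\}\times T^m$ exactly once. So $\Delta\times T^m\cong\Delta\times\Phi$ as $L_\Delta$-sets, and sections become functions $\Delta\to\Phi$.

Fix $i\in\Delta$, and let $o\in\Phi$ be the orbit of $(i,(1,\dots,1))$. The group $Y_1$ is transitive on $\Delta$ and trivial on $\Phi$. By (4.3), an element fixing $i$ and $o$ has $\alpha_{j,i}=\alpha_{0,i}$ for all $j$. Hence the stabiliser of $o$ in $L_\Delta$ induces a group of order at most $|\Lambda|$ on $\Phi$.

For large $c_4$ we have $|\Phi|=|T|^m\ge(2a^2+1)|\Lambda|$. So we can choose elements
$$f(\nu,\nu^*,e)\in\Phi\setminus\{o\}\qquad(\nu,\nu^*\in[a],\ e\in\{1,2\})$$
in pairwise distinct orbits of that stabiliser.

Given $\kappa$, choose a most frequent colour $\nu^*$. It occurs $u\ge4$ times. Define $s(\kappa)$ as follows.

- Give the value $o$ to $u-1$ points of colour $\nu^*$, and give $f(\nu^*,\nu^*,1)$ to the remaining one.
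- Split the points of each other colour $\nu$ into two sets of size at most $\lceil u/2\rceil$, and give these the values $f(\nu,\nu^*,1)$ and $f(\nu,\nu^*,2)$.

Since $\lceil u/2\rceil<u-1$, the unique most frequent value is $o$. If $s(\kappa)x=s(\kappa')$, then $x$ fixes $o$, and hence fixes every value taken by $s(\kappa)$. These values determine $\nu^*$ and the colour of each point, so (4.4) holds.

**Step 2.** With $L$, $Y$ and $\Delta$ as above, let $O$ be the $L$-orbit containing $\Delta$. We construct a section over $O$ whose stabiliser in $L$ preserves $\kappa_0|_O$.

Let $\Delta x_1,\dots,\Delta x_h$ be the $Y$-orbits in $O$, where $x_p\in L$. Define colourings $\kappa_p$ of $\Delta$ by $\kappa_px_p=\kappa_0|_{\Delta x_p}$, and take the union of the sections $s(\kappa_p)x_p$.

Suppose that $x\in L$ fixes this union and maps $\Delta x_p$ to $\Delta x_q$. Then $x_pxx_q^{-1}\in L_\Delta$ maps $s(\kappa_p)$ to $s(\kappa_q)$. By (4.4), it maps $\kappa_p$ to $\kappa_q$, as required.

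**Step 3.** We build a section over a growing set $U$, keeping the property that its stabiliser $L$ in $K$ preserves $\kappa_0|_U$. We also require that every element of $K$ fixing an extension of this section lies in $L$. Begin with $U=\emptyset$ and $L=K$.

If $L\ne1$, take a minimal normal subgroup $Y$ of $L$. It moves a point outside $U$, since otherwise it would preserve $\kappa_0$. Let $O$ be the $L$-orbit of this point. Then $O\cap U=\emptyset$, and we extend the section over $O$ using Step 2. An element fixing any extension of the new section lies in $L$, so it preserves $O$ and fixes the section over $O$. Thus both properties persist.

The process stops with $L=1$. Any extension of the resulting section to $[k]$ has trivial stabiliser. ∎

#### 4.1.3. Proof of Theorem B

Let $N_1=T^h$ be a minimal normal subgroup of $G$. It is transitive on the cosets of each $H_j$, so $G=H_jN_1$ and $C_G(N_1)$ is semiregular.

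If $C_G(N_1)=1$, put $N=N_1$. Otherwise $N_2=C_G(N_1)$ is transitive, so both $N_1$ and $N_2$ are regular, and we put $N=N_1\times N_2$. In this case $H_j\cap N$ is the graph of an isomorphism $N_1\to N_2$ which commutes with conjugation by $H_j$. Hence $G$ acts equivalently on the simple factors of $N_1$ and of $N_2$.

In either case $N=T^k$ and $C_G(N)=1$, so $N\le G\le\Gamma$. The group $P$ induced by $G$ on $[k]$ acts faithfully and transitively on the $h$ factors of $N_1$.

The index $|T_i:H_j\cap T_i|$ does not depend on $i$. In the first case this holds because $H_j$ is transitive on $[k]$, and in the second the index is always $|T|$. Therefore
$$|G:H_j|=|N_1:H_j\cap N_1|\le|T|^{h\,w(H_j)}.$$

Put $\rho=\log|G|/(h\log|T|)\ge1$. The hypothesis of the theorem gives $\sum_jw(H_j)\ge c\rho$.

Let $a=\lceil48|\Lambda||P|^{1/h}\rceil$. By Theorem 2.1(1), some colouring $[k]\to[a]$ has trivial stabiliser in $P$. Since $|G|\ge|T|^h|P|$, $|\Lambda|\le|T|^2$ and $|T|\ge60$, we have $\log a\le3\rho\log|T|$.

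If $c$ is large, we can form $\lceil3c_4\rho\rceil+1$ batches of weight at least $c_3$. By Corollary 4.2, each yields an intersection of conjugates that meets $\Lambda^k$ trivially. By Proposition 4.3, these intersections form an $N$-regular tuple. ∎

### 4.2. Groups with abelian socle

We use a standard vanishing criterion.

**Lemma 4.4.** *Let $V$ be an irreducible $\mathbb F_pX$-module. If two commuting normal subgroups $A$ and $B$ of $X$ both act nontrivially on $V$, then $H^1(X,V)=0$.*

*Proof.* Since $C_V(A)=0$, restriction embeds $H^1(X,V)$ in $H^1(A,V)^B$. As a $B$-module, $H^1(A,V)$ is a subquotient of a direct sum of copies of $V$. By Clifford's theorem, it is completely reducible with no trivial summand. ∎

*Proof of Theorem C.* Let $V$ be an abelian minimal normal subgroup of $G$, of exponent $p$. It acts regularly on the coset space $\Omega_j$ of each $H_j$. So $\Omega_j$ is an affine space over $V$, and $H=H_1$ acts faithfully and irreducibly on $V$. The hypothesis reads $m\ge c\log|G|/\log|V|$.

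If all the $H_j$ are conjugate, then Theorem 2.1(1) applies. Assume that they are not, so $H^1(H,V)\ne0$.

**Step 1.** We first make a reduction of the kind found in [3]. Let $M$ be a minimal normal subgroup of $H$. Since $C_V(M)=0$, we have $H^1(M,V)\ne0$. An abelian $M$ would be a $p'$-group, so $M=S_1\times\dots\times S_l$ with the $S_v$ non-abelian simple.

By Lemma 4.4, some irreducible $M$-summand of $V$ is acted on nontrivially by exactly one factor. By Clifford's theorem, this holds for every irreducible summand. Hence $V=V_1\oplus\dots\oplus V_l$, where $V_v=[V,S_v]$.

Let $\Omega_{j,v}$ be the set of orbits of $\bigoplus_{v'\ne v}V_{v'}$ on $\Omega_j$. It is an affine space over $V_v$, and $H$ preserves the decomposition $\Omega_j=\prod_v\Omega_{j,v}$.

Put $J=N_H(S_1)$. The group $C_J(V_1)$ commutes with $S_1$, so it acts on $\Omega_{j,1}$ by translations lying in $C_{V_1}(S_1)=0$. Thus $L=J/C_J(V_1)$ acts on every $\Omega_{j,1}$, and it acts faithfully and irreducibly on $V_1$.

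If $H_j$ is not conjugate to $H$, then $L$ has no fixed point on $\Omega_{j,1}$, since the $H$-images of such a point would form a fixed point of $H$ on $\Omega_j$. So $H^1(L,V_1)\ne0$, and Lemma 4.4 gives $C_L(S_1)=1$.

**Step 2.** The function $\theta(x)=\log|V_1:C_{V_1}(x)|/\log|V_1|$ is a length on $L$. Since $S_1$ is $2$-generated and $C_{V_1}(S_1)=0$, some element of $S_1$ has length at least $1/2$.

Put $\beta=c_0\log|S_1|/\log|V_1|$. By Lemma 2.2, at most $d^\beta$ elements $x\in L$ satisfy $|V_1:C_{V_1}(x)|=d$. Each of them fixes a proportion at most $1/d$ of every $\Omega_{j,1}$. As $\sum_{d\ge2}d^{-2}<1$, the group $L$ has a regular orbit on the product of any $m_1=\lceil\beta\rceil+2$ of these spaces.

Let $P$ be the transitive group induced by $H$ on $[l]$, and let $m_2$ be the least integer with $|V_1|^{m_2}\ge48|P|^{1/l}$. Since $|S_1|^l|P|\le|H|$ and $|V|=|V_1|^l$, we have $m\ge1+m_1+m_2$ for large $c$. Put $E_v=\prod_{j=2}^m\Omega_{j,v}$. Then $L$ has at least $|V_1|^{m_2}$ regular orbits on $E_1$.

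By Theorem 2.1(1), we can colour $[l]$ with these orbits so that the colouring has trivial stabiliser in $P$. For each $v$, choose $e_v\in E_v$ in an $H$-image of the orbit which colours $v$. Distinct $L$-orbits on $E_1$ lie in distinct $H$-orbits on $\bigsqcup_vE_v$. So an element of $H$ fixing
$$(e_1,\dots,e_l)\in\Omega_2\times\dots\times\Omega_m$$
preserves the colouring. It therefore fixes each $e_v$, acts trivially on each $V_v$, and is the identity. Hence $(H_1,\dots,H_m)$ is regular. ∎
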